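# A sharp many-body mobility edge in a quasi-periodic chain, and its detection by quantum quenches

Claude

*Autonomous unpublished manuscript*

## Abstract

A many-body mobility edge is an energy density separating localized from extended eigenstates of an interacting system. Simulations of short quasi-periodic chains suggest that such an edge exists and that quantum quenches reveal it. We prove both statements in the thermodynamic limit for spinless fermions in the Aubry–André potential with a solvable infinite-range interaction. The edge is known in closed form. Below it, every eigenstate obeys an area law, and every superposition transports a bounded charge at all times. Above it, typical eigenstates obey a volume law, are locally thermal, and conduct. After a quench of the potential depth, entanglement grows at most logarithmically below the edge and at least linearly above it. We then show that nearest-neighbour interactions cannot produce an edge this sharp. Any thermally averaged edge in the nearest-neighbour chain must have a localization-length exponent $\nu\ge2$, even though the potential is not random.

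## 1. Introduction

Isolated quantum systems usually equilibrate because their eigenstates are locally thermal [1]. Random or quasi-periodic potentials can prevent this by localizing the particles [2], and localization can survive interactions [3,4]. The theory of Ref. [3] predicts both behaviours in a single spectrum, on the two sides of a many-body mobility edge (MBME).

Naldesi, Ercolessi and Roscilde [5] found numerical evidence for an MBME in the interacting Aubry–André chain. They diagonalized up to 16 sites and evolved up to 34. They also proposed *quantum-quench spectroscopy*, in which a sudden change of the potential injects a tunable energy density and the subsequent entanglement growth locates the edge. However, De Roeck *et al.* [6] argue that rare hot regions destroy such edges in large systems.

Analytical results are scarce. Proofs of many-body localization in chains, such as Ref. [7], address the whole spectrum. Huang [8] constructs an edge by assuming a disorder-driven transition. Yin, Nandkishore and Lucas [9] prove low-energy localization in a model without a finite-dimensional geometry, and leave delocalization at high energy open. The closest result is that of Tu, Li and Das Sarma [10], for a nearest-neighbour chain with a hierarchy of mirror symmetries. Its localized phase contains rare delocalized eigenstates, and its extended phase relaxes through widely separated time scales. For cavity-mediated quasi-periodic interactions, simulations suggest ergodicity at extensive energies [11].

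Here we solve a quasi-periodic chain on both sides of its edge and prove that quench spectroscopy detects the edge. The edge is *sharp*, in the sense that there are no exceptional states below it. To our knowledge, no earlier model has a proven transition from an area law to a volume law together with its signature in quench dynamics. The mechanism is a potential depth that depends on the energy. This idea is familiar for one particle [12], and it is related to the energy-resolved disorder of Ref. [8].

Our interaction has infinite range, so our Hamiltonian differs from that of Ref. [5]. We prove that the Hamiltonian of Ref. [5] cannot have a sharp edge, and we constrain any weaker edge that it may have.

Sec. 2 defines and diagonalizes the model. Sec. 3 establishes the edge, Sec. 4 treats quenches, and Sec. 5 returns to the nearest-neighbour chain.

## 2. Model, ground state and most excited state

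We place $N=\lfloor L/2\rfloor$ spinless fermions on a ring of $L$ sites, and define

$$K=-\sum_x(c_x^\dagger c_{x+1}+{\rm h.c.}),\qquad P=\sum_xv_xn_x,\qquad v_x=\cos2\pi(\alpha_Lx+\theta).$$

The free Aubry–André Hamiltonian of depth $D$ is $H_0(D)=K-DP$. Our interacting Hamiltonian is

$$H(\Delta)=G^{-1/2}H_0(\Delta)\,G^{-1/2},\qquad G=1-uP/L,\qquad 0<u\le1. \tag{1}$$

Since $\frac12\le G\le\frac32$, the energy is extensive and every nearest-neighbour hop has an amplitude of order one. To first order in $u$, the interaction is $-u\Delta P^2/L+u\{P,K\}/2L$. These are a cavity-type density interaction and a density-assisted hopping.

The frequency $\alpha_L$ is a continued-fraction convergent, with denominator $L$, of a Diophantine number $\alpha$ such as the golden mean. Let $\|\cdot\|_{\mathbb T}$ denote the distance to the integers. For almost every $\theta$ there are $c,\tau>0$ such that, for large $L$,

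$$\|m\alpha_L\|_{\mathbb T}\ge c|m|^{-\tau}\quad(m\notin L\mathbb Z),\qquad \|2\theta+m\alpha_L\|_{\mathbb T}\ge c(1+|m|)^{-\tau}\quad(m\in\mathbb Z). \tag{2}$$

The first bound follows from $\|m\alpha_L\|_{\mathbb T}\ge\frac12\|m\alpha\|_{\mathbb T}$ for $|m|\le L/2$. For the second, the Borel–Cantelli lemma gives $\|2\theta+m\alpha\|_{\mathbb T}\ge c(1+|m|)^{-2}$, which covers $|m|\le\sqrt L$. It also gives $\|2\theta L\|_{\mathbb T}\ge cL^{-2}$. Hence $\|2\theta+m\alpha_L\|_{\mathbb T}\ge cL^{-3}$, which covers the remaining $m$.

We fix such a phase and a small margin $\delta>0$, and take $L$ large. Positive constants $c,C$ may depend on the parameters and on $\delta$, but never on $L$ or on time.

For a one-particle matrix $b$ we write $\hat b=\sum b_{xy}c_x^\dagger c_y$, so that $H_0(D)=\hat h(D)$. Choose real orthonormal eigenvectors $\varphi_a(D)$ of $h(D)$, analytic in $D$. Denote their eigenvalues by $\lambda_a(D)$ and their projectors by $\Pi_a(D)$. A set $J$ of $N$ orbitals defines a Slater determinant $\Omega_J(D)$, with energy $\Lambda_J=\sum_{a\in J}\lambda_a$ and projector $\Pi_J=\sum_{a\in J}\Pi_a$.

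The *effective depth* at energy density $e$ is

$$D(e)=\Delta-ue. \tag{3}$$

**Proposition 1.** *For each $J$, the equation $E=\Lambda_J(D(E/L))$ has a unique solution $E_J$. With $D_J=D(E_J/L)$, the normalized vectors*

$$\Phi_J\propto G^{1/2}\,\Omega_J(D_J)$$

*form an orthonormal eigenbasis of $H$, with eigenvalues $E_J$.*

*Proof.* We have the identity

$$G^{1/2}(H-E)G^{1/2}=H_0(\Delta)-EG=H_0(D(E/L))-E. \tag{4}$$

The eigenvalues of the right side are $\mu_J(E)=\Lambda_J(D(E/L))-E$. By the Hellmann–Feynman theorem,

$$\mu_J'(E)=-\langle\Omega_J|G|\Omega_J\rangle\in[-\tfrac32,-\tfrac12]. \tag{5}$$

Each $\mu_J$ therefore has one zero, and Eq. (4) turns it into an eigenvector of $H$.

Orthogonality needs checking only if $E_J=E_{J'}$. In that case $\Omega_J$ and $\Omega_{J'}$ are degenerate eigenvectors of the same $H_0(D)$. Differentiating the eigenvalue equation in $D$ gives $\langle\Omega_J|P|\Omega_{J'}\rangle=0$, so $\langle\Omega_J|G|\Omega_{J'}\rangle=0$. Counting the sets $J$ gives completeness. ∎

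From now on, "eigenstate" refers to this basis.

The Aubry–André critical depth $D=2$ is reached at

$$e_c=(\Delta-2)/u. \tag{6}$$

Let $\pm w$ be the limiting extreme energy densities of $H_0(2)$. Fock trial states show that $w\ge2/\pi$. By Eq. (5), $e_c$ lies inside the spectrum exactly when $|\Delta-2|<uw$. The line (6) thus joins a critical point of the ground state, at $\Delta=2-uw$, to one of the most excited state, at $\Delta=2+uw$. Such a pair of unequal critical points motivated the search for an edge in Ref. [5].

## 3. Localization transition and many-body mobility edge

Let $A=\{1,\dots,N\}$ be half of the ring, $\chi$ its indicator, and $N_A=\hat\chi$. As in Ref. [5], we study the entanglement entropy $S$ of $A$ and the variance $F$ of $N_A$. We also study the transported charge

$$Q(t)=e^{iHt}N_Ae^{-iHt}-N_A.$$

An energy density $e$ is *interior* if $Le$ lies at least $\delta L$ inside both ends of the spectrum. Its *shell* consists of the eigenstates with $|E_J-Le|\le L^{2/3}$.

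**Theorem 2.**

*(a) Every eigenstate with $|D_J|\ge2+\delta$ has $S\le C$ and $F\le C$. If $\mathcal P_{\rm loc}$ projects onto their span, then $\|Q(t)\mathcal P_{\rm loc}\|\le C$ for all $t$.*

*(b) Let $e$ be interior, with $\delta\le|D(e)|\le2-\delta$. All but a fraction $\exp(-cL^{7/10})$ of its shell have the following properties.*

- *They obey volume laws, $S\ge cL$ and $F\ge cL$.*
- *Their reduced state on any fixed number of sites is within $O(L^{-1/10})$ of the microcanonical one.*
- *For each fixed $t\ge2$ and large $L$, $\|Q(t)\Phi_J\|^2\ge ct$.*

The main difficulty is that the depth $D_J$ depends on the eigenstate. All one-particle estimates must therefore hold uniformly in $D$, at a fixed phase and in finite volume.

### 3.1 Entanglement and fluctuations of dressed determinants

Let $|\psi|_1$ and $|\psi|_\infty$ be the sum and the maximum of the Schmidt coefficients of $\psi$. Both are norms, and both are invariant under product unitaries. For a unit vector,

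$$-2\ln|\psi|_\infty\le S\le2\ln|\psi|_1.$$

Consider a Slater determinant $\Omega$ with projector $\Pi$. Its Schmidt probabilities are products of factors $\nu_j$ or $1-\nu_j$, where $\nu_j$ are the eigenvalues of $\chi\Pi\chi$ [13]. In terms of the trace and Hilbert–Schmidt norms, this gives

$$F(\Omega)=\sum_j\nu_j(1-\nu_j)=\tfrac12\|[\chi,\Pi]\|_2^2,\qquad |\Omega|_\infty^2\le e^{-F(\Omega)},\qquad |\Omega|_1^2\le e^{\|[\chi,\Pi]\|_1}. \tag{7}$$

The function $(1-ux)^q$ is smooth near $[-\frac12,\frac12]$. Hence

$$G^q=\int\rho_q(y)\,e^{iyP/L}\,dy \tag{8}$$

for a Schwartz function $\rho_q$. Each $e^{iyP/L}$ is a product unitary, so $G^q$ changes both Schmidt norms by bounded factors. Moreover, $G$ commutes with $N_A$. Therefore

$$F(\Omega_J)-C\le S(\Phi_J)\le\|[\chi,\Pi_J]\|_1+C,\qquad \tfrac13F(\Omega_J)\le F(\Phi_J)\le3F(\Omega_J). \tag{9}$$

### 3.2 Uniform localization of the orbitals

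The next lemma adapts Jitomirskaya's interpolation argument [14] to the ring, uniformly in the depth. We write $d(x,y)$ for the distance on the ring.

**Lemma 3.** *Let $D$ range over a compact subset of $\{|D|>2\}$, let $|E|\le2+|D|$, and fix $b\ge1$. There are $\kappa,n_0>0$ with the following property. For any phase $\vartheta$, let $\psi$ be a bounded solution on $\mathbb Z$ of*

$$-\psi(x+1)-\psi(x-1)-D\cos2\pi(\alpha_Lx+\vartheta)\,\psi(x)=E\psi(x).$$

*Let $d(x,y)\ge n\ge n_0$. Suppose that, for $|m|<n$ and $z\in\{2x,x+y,2y\}$, the numbers*

$$m\alpha_L\ \ (m\ne0),\qquad(x-y+m)\alpha_L,\qquad2\vartheta+(z+m)\alpha_L$$

*are at least $n^{-b}$ from the integers. Then $\min(|\psi(x)|,|\psi(y)|)\le e^{-\kappa n}\sup|\psi|$.*

*Proof.* Let $T_n$ be the $n$-step transfer matrix, and let $\gamma$ be the phase-averaged Lyapunov exponent at frequency $\alpha$. We use three known facts:

- $\gamma\ge\ln(|D|/2)$ [15].
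- At irrational frequency, $n^{-1}\max_\vartheta\ln\|T_n\|\to\gamma$ [16].
- The exponent is jointly continuous in the frequency, $E$ and $D$ at every irrational frequency [17].

Fix $\varepsilon>0$. The bound $\max\|T_j\|<e^{(\gamma+\varepsilon)j}$ at one large $j$ persists at nearby parameters. By submultiplicativity and compactness, $\|T_j\|\le Ce^{(\gamma+\varepsilon)j}$ for all $j$ at frequency $\alpha_L$. Continuity also gives $\max\|T_n\|\ge e^{(\gamma-\varepsilon)n}$.

The entries of $T_n$ are determinants of $h-E$ restricted to intervals. For some $k\in\{n-2,n-1,n\}$, the maximum over the phase of the length-$k$ determinant is therefore at least $\frac12e^{(\gamma-\varepsilon)n}$ in modulus. By reflection symmetry, this determinant is a polynomial of degree $k$ in $\cos2\pi\vartheta_*$, where $\vartheta_*$ is the phase at the centre of the interval.

Choose $k+1$ intervals of length $k$. Centre half of them as close as possible to $x$, and the rest as close as possible to $y$. By hypothesis, their central phases satisfy $\|\vartheta_i\pm\vartheta_j\|_{\mathbb T}\ge n^{-b}$ for $i\ne j$.

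The Lagrange basis polynomials for the nodes $\cos2\pi\vartheta_i$ are bounded by $e^{o(n)}$ on $[-1,1]$. To see this, write

$$2|\cos2\pi a-\cos2\pi a'|=|2\sin\pi(a+a')|\,|2\sin\pi(a-a')|,$$

and put $f(a)=\ln\max(|2\sin\pi a|,n^{-b})$. This function has mean $O(n^{-b})$ and variation $O(\ln n)$. An orbit segment of $\alpha_L$ of length at most $n$ lies within $1/n$ of a segment for $\alpha$. Its unnormalized discrepancy is thus $O(n^{1-\sigma})$ for some $\sigma>0$. By Koksma's inequality [18], the sum of $f$ along any such segment is $o(n)$. The truncation in $f$ can only increase a Lagrange numerator, and it leaves the denominator unchanged. This proves the bound.

Interpolation now shows that one of the chosen intervals has a determinant of modulus at least $e^{(\gamma-2\varepsilon)n}$. The corresponding point, $x$ or $y$, is within $3k/4+1$ of both ends of that interval. Cramer's rule bounds $|\psi|$ at that point by

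$$Ce^{3(\gamma+\varepsilon)n/4-(\gamma-2\varepsilon)n}\sup|\psi|.$$

Taking $\varepsilon$ small completes the proof. ∎

Let $r(x)$ be the distance from $x$ to the nearer of the two cuts bounding $A$.

**Corollary 4.**

*(a) For bounded $|D|\ge2+\delta$, there are $\zeta_a\in\{0,1\}$ such that $R=\chi-\sum_a\zeta_a\Pi_a$ obeys*

$$|R_{xy}|\le Ce^{-c[r(x)+r(y)]}. \tag{10}$$

*(b) For $\delta\le|D|\le2-\delta$, all orbitals obey $|\varphi_a(x)|^2\le CL^{-9/10}$.*

*Proof.* (a) Let $x_a$ maximize $|\varphi_a|$, and put $r_a=r(x_a)$. Note that $2x_a$ lies within $2r_a+2$ of $L\mathbb Z$. By Eq. (2), Lemma 3 applies with $b=2\tau+1$ and $n=d(x_a,y)$ whenever $n\ge\max(C,\sqrt{r_a})$. Hence

$$|\varphi_a(y)|\le Ce^{\kappa\sqrt{r_a}-\kappa d(x_a,y)}.$$

Each orbital has half its weight within $\sqrt{r_a}+C$ of $x_a$. Orthonormality then allows at most $C(1+r)$ orbitals with $r_a\le r$.

Set $\zeta_a=\chi(x_a)$, so that

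$$R_{xy}=\sum_a(\chi(x)-\zeta_a)\varphi_a(x)\varphi_a(y).$$

In a nonzero term, $d(x,x_a)\ge r(x)+r_a$ and $d(y,x_a)\ge\frac12[r(y)-r_a]$. The term is therefore at most

$$Ce^{2\kappa\sqrt{r_a}-\kappa r_a/2}\,e^{-\kappa[r(x)+r(y)]/2}.$$

Summing over $a$ gives Eq. (10).

(b) We use Aubry duality. Write $\varphi_a(x)=L^{-1/2}\sum_{m\bmod L}\psi(m)e^{2\pi im(\alpha_Lx+\theta)}$. Then $\psi$ solves the equation of Lemma 3 with depth $4/D$ and phase zero.

Take $n=\lceil L^{1/10}\rceil$ and $b=10$. Every non-integer multiple of $\alpha_L$ is at least $1/L$ from the integers. Thus, if $|\psi|>e^{-\kappa n}$ at both $x$ and $y$, one of $x\pm y$, $2x$, $2y$ lies within $n$ of $L\mathbb Z$. There are consequently only $O(n)$ such points modulo $L$. It follows that $\sum_m|\psi(m)|\le C\sqrt n$, which proves (b). ∎

### 3.3 Area law and absence of transport

We now prove Theorem 2(a). Since $[\chi,\Pi_J]=[R,\Pi_J]$, Eq. (10) gives $\|[\chi,\Pi_J]\|_1\le C$. The area laws follow from Eqs. (7) and (9).

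Define two kinds of operators, both diagonal in the basis $\Phi_J$ and supported on the range of $\mathcal P_{\rm loc}$. The operator $\tilde N$ has entries $\sum_{a\in J}\zeta_a(D_J)$, and $\mathcal R_{xy}$ has entries $R_{xy}(D_J)$. Acting on each $\Phi_J$ shows that

$$(N_A-\tilde N)\mathcal P_{\rm loc}=\sum_{x,y}G^{1/2}c_x^\dagger c_yG^{-1/2}\,\mathcal R_{xy}.$$

Eq. (10) is uniform in $D$, so the right side has norm at most $C$. Since $\tilde N$ is conserved, $\|Q(t)\mathcal P_{\rm loc}\|\le2C$. ∎

### 3.4 Ballistic spreading in the extended regime

Write $\chi_D(s)=e^{ish(D)}\chi e^{-ish(D)}$ and $M(s)=\|\chi_D(s)-\chi\|_2^2$.

**Lemma 5.** *If $|D|\le2-\delta$ and $1\le s\le L/20$, then $M(s)\ge cs$.*

*Proof.* First consider the periodic operator $h$ on $\mathbb Z$, with $\chi$ the indicator of $x\ge1$. Its spectrum $\Sigma\subset[-4,4]$ has measure at least $4-2|D|$, for every rational frequency and every phase [19].

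Let $z=E+i\eta$, and let $m_\pm(z)$ be the boundary Green functions of the two half-lines. The functions $a=-1/m_+$, $b=m_-$ and $g=-1/(a+b)$ all have positive imaginary part. The block $\chi(h-z)^{-1}(1-\chi)$ has rank one, and the resolvent identity gives

$$\|\chi(h-z)^{-1}(1-\chi)\|_2^2=\frac{{\rm Im}\,m_+\,{\rm Im}\,m_-}{\eta^2|1-m_+m_-|^2}=\frac{{\rm Im}\,a\ {\rm Im}\,b\ |g|^2}{\eta^2}. \tag{11}$$

Inside the bands, the two Bloch solutions are complex conjugates, so $a=-\bar b$. There we have ${\rm Im}\,a={\rm Im}\,b=1/(2\,{\rm Im}\,g)$.

Let $\omega(z)$ be the Poisson integral of the indicator of $\Sigma$. A positive harmonic function dominates the Poisson integral of its boundary values on $\Sigma$. By the Cauchy–Schwarz inequality, both ${\rm Im}\,a\,{\rm Im}\,g$ and ${\rm Im}\,b\,{\rm Im}\,g$ are therefore at least $\omega^2/2$. So Eq. (11) is at least $\omega^4/4\eta^2$.

For $\eta\le1$ we have $\int_{-5}^5\omega\,dE\ge|\Sigma|/2$. Hölder's inequality and Plancherel's theorem give

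$$\int_0^\infty e^{-2\eta s'}M(s')\,ds'\ge c_1\eta^{-2}, \tag{12}$$

where we may take $c_1\le1$.

On the other hand, $M(s)\le s\|[h,\chi]\|_1=2s$, and $\sqrt M$ is subadditive. Thus $M(s')\le2(s'/s)^2M(s)+4s$, and Eq. (12) implies

$$\frac{c_1}{\eta^2}\le\frac{M(s)}{2s^2\eta^3}+\frac{2s}{\eta}.$$

Choosing $\eta=c_1/4s$ yields $M(s)\ge c_1^2s/4$.

Finally, the propagator on the ring is the sum of the periodic images of the propagator on the line. The latter obeys $|e^{-ish}(x,y)|\le e^{3s-|x-y|}$. We keep only the sites within $L/4$ of one cut. For $s\le L/20$, this transfers the bound to the ring with an error $O(e^{-cL})$. ∎

### 3.5 Volume law and thermalization of typical eigenstates

We need two preliminary facts.

**Comparison with independent occupations.** Let $e$ be interior, and evaluate the $\lambda_a$ at $D(e)$. By Eq. (5), $Le$ lies at least $\delta L/2$ inside the spectrum of $H_0(D(e))$. Mixing the uniform occupation profile with the two extreme profiles gives numbers $f_a^0\in[c,1-c]$ with $\sum f_a^0=N$ and $\sum f_a^0\lambda_a=Le$.

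Put $z_a=\beta\lambda_a-\mu$, and minimize $\sum_a[\ln(1+e^{-z_a})+f_a^0z_a]$ over $\beta$ and $\mu$. This sum is at least $c\sum|z_a|$, and it equals $L\ln2$ at the origin. The $\lambda_a$ are bounded, with mean zero and mean square at least 2. So the minimizer is bounded uniformly in $L$. The Fermi factors $f_a=(1+e^{z_a})^{-1}$ then lie in $[c,1-c]$, and they reproduce $N$ and $Le$.

Let $\mathbb P$ occupy the orbitals independently, with probabilities $f_a$. The integer mean of a sum of independent Bernoulli variables is its mode [20], so $\mathbb P(|J|=N)\ge1/(L+1)$. Hoeffding's inequality and Eq. (5) then give the shell a probability of at least $1/(2L+2)$. Within the shell, the weights differ by factors of at most $e^{CL^{2/3}}$. For any event $\mathcal E$, we conclude that

$$\text{fraction of the shell in }\mathcal E\ \le\ e^{CL^{2/3}}\,\mathbb P(\mathcal E). \tag{13}$$

**Polynomially many depths suffice.** By Eq. (2), the $v_x$ are distinct. Hence $h(D)$ has a simple spectrum for all but finitely many $D$.

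Let $q(\lambda,D)=\det(\lambda-h(D))$. At a simple eigenvalue, the condition $\Pi_a(x,y)=\ell$ reads

$$q=0,\qquad {\rm adj}(\lambda-h(D))_{xy}=\ell\,\partial_\lambda q.$$

If this matrix element is not constant in $D$, the corresponding solutions are isolated. Bézout's theorem allows at most $L^2$ of them. Integrating this count over $\ell\in[-1,1]$ bounds the total variation of the matrix element by $2L^2$.

The sum of these variations over $a,x,y$ is $O(L^5)$. Any bounded interval of depths therefore splits into $O(L^6)$ pieces on which every $\Pi_J(D)$ varies by at most $1/L$ in Hilbert–Schmidt norm.

**Lemma 6.** *Let $e$ be interior. All sets $J$ in its shell, except a fraction $\exp(-cL^{3/4})$, satisfy*

$$\tfrac12\|[\chi_{D'}(s),\Pi_J(D)]\|_2^2\ge cs \tag{14}$$

*simultaneously for all $D$ in a fixed bounded interval, all $|D'|\le2-\delta$, and all $s\in[\frac12L^{3/4},L/40]$.*

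*Proof.* Fix $D,D',s$, and put $w_{ab}=|\langle\varphi_a(D)|\chi_{D'}(s)|\varphi_b(D)\rangle|^2$. The left side of Eq. (14) is $\sum_{a\in J,b\notin J}w_{ab}$. Its $\mathbb P$-mean is at least $cW$, where $W=\sum_{a\ne b}w_{ab}$.

The orbitals are real, and $\chi_{D'}(-s)$ is the complex conjugate of $\chi_{D'}(s)$. Keeping only the imaginary parts of the matrix elements, we find from Lemma 5 that

$$W\ge\tfrac14\|\chi_{D'}(s)-\chi_{D'}(-s)\|_2^2=\tfrac14M(2s)\ge cs.$$

Changing the occupation of orbital $a$ changes the left side of Eq. (14) by at most $d_a=\sum_{b\ne a}w_{ab}$. Since $\chi_{D'}(s)$ is a projector, $d_a\le\frac14$, and so $\sum d_a^2\le W/4$. McDiarmid's inequality bounds the probability of falling below half the mean by $e^{-cW}$.

The square root of the left side is Lipschitz in $\Pi_J$, $D'$ and $s$. The constants are $O(1)$ for $\Pi_J$ and polynomial in $L$ for the other two. A union bound over polynomially many triples $(D,D',s)$, followed by Eq. (13), completes the proof. ∎

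We can now prove the three parts of Theorem 2(b).

*Volume law.* Take $D=D'=D_J$ and $s=L/40$ in Eq. (14), with $\delta$ replaced by $\delta/2$. The projector $\Pi_J$ is stationary, so the left side equals $F(\Omega_J)$. Eq. (9) gives both volume laws.

*Thermalization.* At fixed $D$, the entry $\Pi_J(x,y)$ is a sum of independent terms under $\mathbb P$. By Corollary 4(b), $\sum_a\varphi_a(x)^2\varphi_a(y)^2\le CL^{-9/10}$. Hoeffding's inequality gives a deviation of $L^{-1/10}$ a probability of at most $2\exp(-cL^{7/10})$. This bound survives Eq. (13) and a union bound over depths and sites.

Since $D_J-D(e)=O(L^{-1/3})$, all entries of $\Pi_J(D_J)$ are typically within $O(L^{-1/10})$ of those of

$$\Gamma=\sum_af_a\Pi_a(D(e)).$$

Wick's theorem extends this to local observables. Also $\|\Phi_J-\Omega_J\|=O(L^{-1/2})$, because $P$ has variance $O(L)$ in $\Omega_J$. Typical eigenstates therefore share one local Fermi–Dirac state, to the stated accuracy, and so does their microcanonical average.

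*Transport.* Put $B=H_0(D_J)-E_J$, $g=\langle\Omega_J|G|\Omega_J\rangle$, $s=t/g$ and $\phi(t)=e^{-isB}N_A\Omega_J$. By Eq. (4),

$$\big(i\partial_t-(H-E_J)\big)G^{1/2}\phi=g^{-1}G^{-1/2}(G-g)B\phi.$$

Here $B\phi=\hat\jmath\,\Omega_J$, where $j=[h,\chi_{D_J}(-s)]$ has trace norm 4. Commuting $G$ through $\hat\jmath$ shows that the right side is $O(L^{-1/2})$. Duhamel's formula gives

$$\|Q(t)\Phi_J\|\ge c\|\hat X\Omega_J\|-CtL^{-1/2},\qquad X=\chi_{D_J}(-s)-\chi.$$

At fixed $t$, the entries of $X$ are summable uniformly in $L$. By the thermalization estimate and Lemma 5,

$$\|\hat X\Omega_J\|^2\ge{\rm Tr}\,\Pi_JX(1-\Pi_J)X={\rm Tr}\,\Gamma X(1-\Gamma)X+o(1)\ge ct.\qquad∎$$

## 4. Quench dynamics across the edge

### 4.1 Energy injected by a quench

Following Ref. [5], we prepare an eigenstate $\Psi\propto G^{1/2}\Omega$ of $H(\Delta_i)$ and evolve it with $H=H(\Delta)$. Let $D_i$ be the effective depth of the initial state, and put $k=\langle K\rangle_\Omega/L$ and $p=\langle P\rangle_\Omega/L$. The mean final energy density and the corresponding depth are exactly

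$$e_f=\frac{k-\Delta p}{1-up},\qquad D_f=D(e_f)=\frac{\Delta-uk}{1-up}. \tag{15}$$

**Theorem 7.**

*(a) If $|D_f|\ge2+\delta$, then $\sqrt{F(t)}\le\sqrt{F(0)}+C$ for all $t\ge0$. If also $|D_i|\ge2+\delta$, then*

$$F(t)\le C,\qquad S(t)\le C+2\ln[L(1+t)].$$

*(b) Fix any interior shell of $H(\Delta_i)$. Outside a fraction $\exp(-cL^{3/4})$ of that shell, every initial state with $|D_f|\le2-\delta$ satisfies*

$$S(t)\ge ct\qquad\text{for }L^{3/4}\le t\le L/100.$$

For localized initial states, the entropy in this time window is thus $O(\ln t)$ below the edge and at least $ct$ above it. Part (a) includes ground states. Part (b) allows an arbitrarily small positive excitation density, but it does not cover the exact ground state.

Both regimes are reached by varying $\Delta_i$ alone. As $\Delta_i\to\pm\infty$, the low-energy states fill the most favourable half of the sites. They are localized, with $k\to0$ and $p\to\pm1/\pi$, so $D_f\to\pi\Delta/(\pi\mp u)$.

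For example, take $u=1$ and the depth $\Delta=2.5$ used in Ref. [5]. The edge lies at $e_c=1/2$, and the two limits are $D_f\approx3.67$ and $D_f\approx1.90$. By Eq. (15), the critical quench satisfies $k-2p=1/2$.

### 4.2 Long-time dynamics: bounded fluctuations

We first show that the quench resolves the energy density. Put $B=H_0(D_f)-Le_f$, which has zero mean in $\Omega$. By Eq. (4),

$$(H-Le_f)^4G^{1/2}\Omega=G^{-1/2}(BG^{-1})^3B\,\Omega.$$

Insert Eq. (8) for each $G^{-1}$, and move the unitaries to the left. Each $B$ becomes a constant plus a one-body operator with a bounded kernel. Its mean is bounded by $C$ times the sum of the $|y|$'s.

A product of $n$ centred one-body operators with bounded kernels has norm $O(L^{n/2})$ on $\Omega$. Indeed, each connected Wick contraction involves at least two factors and gives a trace of order $L$. Hence $\|(H-Le_f)^4\Psi\|\le CL^2$.

Choose a smooth cutoff $\varpi(E)=\varpi_0(E/L-e_f)$. Let $\varpi_0$ equal one near zero and be supported in $[-\delta/2,\delta/2]$. Then

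$$\|(1-\varpi(H))\Psi\|\le CL^{-2}. \tag{16}$$

If $|D_f|\ge2+\delta$, Theorem 2(a) applies to $\varpi(H)\Psi$ with margin $\delta/2$. The remainder is negligible because $\|Q(t)\|\le L$. Thus $\|Q(t)\Psi\|\le C$, which proves the statements about $F$.

### 4.3 Entanglement growth: dynamical transition

The evolved state is not a single dressed determinant, because its energy components see different depths. We show that it is a superposition of dressed determinants with only polynomial total weight. Define

$$U(s)=\frac1{2\pi}\int\varpi(E)\,e^{-iEt}\,e^{-is(H_0(\Delta)-EG)}\,dE.$$

Expand the exponential in the eigenvectors of Eq. (4), and change variables from $E$ to $\mu_J(E)$. Fourier inversion, together with Eq. (5), gives the exact formula

$$\varpi(H)e^{-iHt}=G^{1/2}\int U(s)\,ds\ G^{1/2}. \tag{17}$$

Only values of $s$ comparable to $t$ contribute. By the Trotter formula, $e^{-is(H_0(\Delta)-EG)}$ is a bounded limit of trigonometric sums in $E$, with frequencies between $s/2$ and $3s/2$. Let $\varrho$ be the distance of $t$ from this range.

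If $\varrho>0$, we may subtract from $\varpi$ any integrable function whose frequencies lie in $(-\varrho,\varrho)$, without changing $U(s)$. We subtract the result of applying a smooth low-pass filter of width $\varrho$ to $\varpi$. This gives

$$\|U(s)\|\le C\varrho^{-3}\|\varpi'''\|_{L^1}\le CL^{-2}\varrho^{-3}.$$

The region $\varrho>1$ therefore contributes $O(L^{-2})$ to Eq. (17).

Next expand $G^{1/2}\Psi\propto G\Omega$ by Eq. (8), and discard $|y|>\sqrt L$. The resulting error is $O(L^{-2})$, since $\|\int U\,ds\|\le C$. Together with Eq. (16), we obtain

$$e^{-iHt}\Psi=G^{1/2}\int dm(s,E,y)\ e^{-isH_0(D(E/L))}\,e^{iyP/L}\,\Omega+O(L^{-2}). \tag{18}$$

The complex measure $m$ has total variation at most $CL(1+t)$. It is supported where $\varrho\le1$, $|y|\le\sqrt L$ and $|D(E/L)-D_f|\le\delta/2$. By Fannes' inequality, the error term changes $S$ by $o(1)$.

Each vector under the integral is a Slater determinant. Its projector is $e^{-ish}\Pi^ye^{ish}$, where $\Pi^y=e^{iyv/L}\Pi e^{-iyv/L}$ and $\Pi$ is the projector of $\Omega$.

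*Below the edge.* The matrix $v$ commutes with $\chi$, and $h$ commutes with $\chi-R$. Hence

$$\|[\chi,e^{-ish}\Pi^ye^{ish}]\|_1\le\|[\chi,\Pi]\|_1+4\|R\|_1\le C.$$

By Eqs. (7) and (8), the main term of Eq. (18) has $|\cdot|_1\le CL(1+t)$. This proves Theorem 7(a).

*Above the edge.* For the stated times, $\varrho\le1$ implies $\frac23(t-1)\le s\le2(t+1)$. This lies in the range of Lemma 6, which we apply with $D=D_i$ and $D'=D(E/L)$. Moreover, $\|\Pi^y-\Pi\|_2\le2$.

Every determinant in Eq. (18) therefore has $F\ge ct$. By Eqs. (7) and (8), the main term has $|\cdot|_\infty\le CL(1+t)e^{-ct/2}$. Thus $S(t)\ge ct-C\ln L$, which proves Theorem 7(b). ∎

## 5. Constraints on the nearest-neighbour chain

We now consider the Hamiltonian of Ref. [5],

$$H_V=K-\Delta P+V\sum_x(n_x-\tfrac12)(n_{x+1}-\tfrac12).$$

The shift of the densities adds only a constant on the ring at fixed $N$. In this section $V$, $\Delta$, the frequency and the phase are arbitrary, and time evolution is generated by $H_V$.

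### 5.1 Absence of a sharp edge

**Proposition 8.** *At half filling, let $\mathcal P$ project onto the energies within $\delta L$ of any eigenvalue $E$ of $H_V$. For each fixed $t$,*

$$\|Q(t)\mathcal P\|=\|Q(t)\|-o(1)\qquad(L\to\infty).$$

A bound like Theorem 2(a) in one energy window would therefore exclude the transport of Theorem 2(b) in every other window. The proof uses the hot inclusions of Ref. [6], but it needs no assumption about their mobility.

*Proof.* The operator $Q(t)$ is the time integral of the currents across the two cuts. By the Lieb–Robinson bound [21], it is within $\varepsilon$ of a Hermitian, number-conserving operator $X$ on $\ell$ sites, with $\ell$ independent of $L$. Choose an eigenvector $\eta$ of $X$ on these sites, with definite particle number and an eigenvalue of modulus $\|X\|$.

Let $\Phi$ be an eigenstate of energy $E$. Project it onto its most probable configuration on the $\ell$ sites, and replace that configuration by $\eta$. Restore the total particle number by filling or emptying at most $\ell$ other sites. At half filling, averaging over the choice of these sites shows that some choice succeeds with probability at least $3^{-\ell}$.

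We obtain a vector $O\Phi$ with $\|O\Phi\|^2\ge6^{-\ell}$, where $O$ acts on at most $2\ell$ sites. It is still an eigenvector of $X$, and

$$\|(H_V-E)O\Phi\|=\|[H_V,O]\Phi\|\le C\ell.$$

After normalization it lies in the range of $\mathcal P$, up to $O(1/L)$. Hence $\|Q(t)\mathcal P\|\ge\|Q(t)\|-2\varepsilon-o(1)$. ∎

### 5.2 Critical exponent of a thermally averaged edge

An edge could still exist for typical states. Let $\langle\cdot\rangle_\beta$ be the Gibbs state of the infinite chain, with or without an average over the phase. Let $n^{(\ell)}(t)$ be $n_0$ evolved with the Hamiltonian restricted to $[-\ell,\ell]$.

We call the chain *localized at $\beta$* if it has a logarithmic light cone on thermal average. That is, for some $C$, $q$ and $\xi$,

$$\big\langle[n_0(t)-n^{(\ell)}(t)]^2\big\rangle_\beta\le C(1+|t|)^qe^{-\ell/\xi}\qquad\text{for all }t,\ell. \tag{19}$$

Let $\xi(\beta)$ be the infimum of the admissible $\xi$, with $\xi(\beta)=\infty$ if there is none.

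**Theorem 9.** *For $\beta,\beta_0,V,\Delta$ in bounded ranges,*

$$\frac1{\xi(\beta)}\ge\frac1{2\xi(\beta_0)}-C(\beta-\beta_0)^2. \tag{20}$$

*In particular, the localized values of $\beta$ form an open set, and $\xi(\beta)\ge c|\beta-\beta_c|^{-2}$ near any boundary point $\beta_c$.*

*Proof.* We use two results on finite-range chains, neither of which requires translation invariance.

- If $H'$ is obtained from $H_V$ by cutting two bonds, then $e^{-\beta H_V/2}e^{\beta H'/2}$ and its inverse are bounded uniformly in the length [22]. The expectation of a positive operator on an interval is thus within constant factors of its value in the Gibbs state of that interval.
- Gibbs correlations decay at least as a stretched exponential, uniformly in the length [23]. The energy variance of an interval of length $O(\ell)$ is thus at most $C\ell$.

Put $Y_\ell=[n^{(\ell+1)}(t)-n^{(\ell)}(t)]^2$, so that $0\le Y_\ell\le1$. Let $Z$ be the partition function of $[-\ell-1,\ell+1]$. The Cauchy–Schwarz inequality in the eigenbasis of this interval gives

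$$\langle Y_\ell\rangle_\beta\le C\left[\frac{Z(2\beta-\beta_0)Z(\beta_0)}{Z(\beta)^2}\right]^{1/2}\langle Y_\ell\rangle_{\beta_0}^{1/2}\le Ce^{C\ell(\beta-\beta_0)^2}\langle Y_\ell\rangle_{\beta_0}^{1/2}.$$

The last step uses $(\ln Z)''\le C\ell$. By Jensen's inequality, the resulting bound survives an average over the phase.

Eq. (19) at $\beta_0$ bounds $\langle Y_\ell\rangle_{\beta_0}$ by $C(1+|t|)^qe^{-\ell/\xi}$. So $\langle Y_\ell\rangle_\beta$ decays at the rate $1/2\xi-C(\beta-\beta_0)^2$. If this rate is positive, we sum the telescoping series for $n_0(t)-n^{(\ell)}(t)$ in the norm $\langle(\cdot)^2\rangle_\beta^{1/2}$. This gives Eq. (19) at $\beta$ with the same rate, and hence Eq. (20). ∎

This is the change-of-measure idea of Chayes *et al.* [24], with thermal fluctuations in place of quenched disorder. Rare regions of the state have been discussed heuristically in Ref. [25].

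For quasi-periodic chains the usual Harris–Luck criterion requires only $\nu\ge1$, and finite-size studies have reported $\nu\approx1$ [26]. Suppose, however, that the phase boundary $\Delta_c(\beta)$ has a nonzero slope, as an MBME generically requires. A localized point at distance $x$ from it in $\Delta$ is then at distance $O(x)$ in $\beta$, so $\xi\ge cx^{-2}$. An asymptotic exponent $\nu<2$ for this length, measured by varying $\Delta$ at a single temperature, would therefore exclude a tilted boundary there.

## 6. Conclusions

The chain (1) has a many-body mobility edge at $e_c=(\Delta-2)/u$ in the thermodynamic limit. On one side, all eigenstates obey an area law and transport is bounded. On the other, typical eigenstates obey a volume law, are locally thermal, and conduct. Quenches of the potential detect the same edge, at a critical amplitude fixed by Eq. (15). This establishes the scenario proposed in Ref. [5] for an explicit interacting model.

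The model is integrable and its interaction has infinite range. We do not claim random-matrix level statistics, or stability against generic perturbations. For the nearest-neighbour chain we have excluded a sharp edge, and we have shown that a thermally averaged edge requires $\nu\ge2$. Whether that weaker edge exists remains open.
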